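\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title[Two coefficients from a single measurement]{Lipschitz stability in determining two coefficients in a dissipative wave equation from a single measurement. Extension to photoacoustic tomography with unknown attenuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that one real initial state, and the flux it produces on a part of the boundary, determine both the potential and the damping coefficient of a wave equation. The stability is of Lipschitz type. It holds in every dimension $n\ge2$, at every smooth pair of coefficients, and against bounded measurable competitors of any size. The measurement has finite duration and may begin arbitrarily late. In the whole space, we prove that one photoacoustic measurement determines both the attenuation and a non-degenerate initial pressure, again with Lipschitz stability, provided that the background medium does not obey Huygens' principle. The main step shows that two damped waves in different media which give the same data at late times give the same data at all times, including negative ones.
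\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge 2$, be a bounded domain with smooth boundary and outward unit normal $\nu$, and put $d(x)=\operatorname{dist}(x,\partial\Omega)$. Given real-valued $q,a\in L^\infty(\Omega)$ and a state $U=(u_0,u_1)\in H_0^1(\Omega)\times L^2(\Omega)$, let $u_{q,a}$ be the solution of
\begin{equation}\label{ibvp}
\left\{
\begin{array}{ll}
\partial_t^2u-\Delta u+q(x)u+a(x)\partial_tu=0 &\text{in }\Omega\times(0,\infty),\\
u=0&\text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=u_0,\quad \partial_tu(\cdot,0)=u_1.
\end{array}
\right.
\end{equation}
Fix $x_0\notin\overline\Omega$ and an open set $\Gamma\subset\partial\Omega$ containing $\{x\in\partial\Omega;\ (x-x_0)\cdot\nu(x)\ge0\}$. The initial-to-boundary operator is
\[
\Lambda_{q,a}U=\partial_\nu u_{q,a}|_{\Gamma\times(0,\infty)}.
\]
By \cite{LLT}, this trace is square integrable over bounded time intervals.

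Ammari and Choulli \cite{AC} proved that the whole operator $\Lambda_{q,a}$, on a finite time interval, determines $(q,a)$ near a pair $(q_0,0)$ with logarithmic stability. At a non zero damping their method needs a Riesz basis of eigenvectors, which confines it to dimension one and to small dampings. We show that the value of $\Lambda_{q,a}$ at \emph{one real state} is enough, and that neither the damping nor the perturbation has to be small.

Let $q_0,a_0,u_0,u_1\in C^\infty(\overline\Omega)$ be real-valued, and define
\[
u_{j+2}=\Delta u_j-q_0u_j-a_0u_{j+1},\quad j\ge0 .
\]
We call $U=(u_0,u_1)$ \emph{admissible} for $(q_0,a_0)$ if every $u_j$ vanishes on $\partial\Omega$ and, for some $c>0$,
\begin{equation}\label{adm}
|u_1^2-u_0u_2|\ge c\,d^2\quad\text{in }\Omega .
\end{equation}
Let $\phi_1$ be the first Dirichlet eigenfunction of $-\Delta$. The single state $(0,\phi_1)$ is admissible for all smooth pairs which are constant near $\partial\Omega$, whatever their values inside. More generally, every smooth pair has admissible states (Lemma \ref{lemA}).

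Throughout, the norm of a function in a space to which it does not belong is $+\infty$. Our first result is the following.

\begin{theorem}\label{main1}
Let $U$ be admissible for $(q_0,a_0)$, let $m>0$ and let $\tau_1\ge0$. There are $\tau>\tau_1$ and $C>0$ such that
\begin{equation}\label{est1}
\|d(q-q_0)\|_{L^2(\Omega)}+\|d(a-a_0)\|_{L^2(\Omega)}
\le C\|\Lambda_{q,a}U-\Lambda_{q_0,a_0}U\|_{H^2((\tau_1,\tau);L^2(\Gamma))}
\end{equation}
whenever $\|q\|_\infty,\|a\|_\infty\le m$. In particular, the restriction of $\Lambda_{q_0,a_0}U$ to $\Gamma\times(\tau_1,\infty)$ determines $(q_0,a_0)$ among all pairs of bounded coefficients.
\end{theorem}

One measurement also determines the wave speed together with the damping, but it does not in general determine three coefficients. We prove both statements in Section \ref{secspeed}.

In our second result the initial state is one of the two unknowns. A standard model of photoacoustic tomography in an attenuating medium \cite{HN,Ho} is
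\begin{equation}\label{pat}
\left\{
\begin{array}{l}
\rho(x)\partial_t^2p+a(x)\partial_tp-\Delta p=0\quad\text{in }\R^n\times(0,\infty),\\
p(\cdot,0)=\varphi,\quad \partial_tp(\cdot,0)=-a\varphi/\rho .
\end{array}
\right.
\end{equation}
The sound speed $\rho^{-1/2}$ is known, and we write $p_{a,\varphi}$ for the solution. We use the usual geometric condition on $(\rho,\Gamma)$:
\begin{itemize}
\item[(G)] there is $\psi\in C^\infty(\overline\Omega)$ with no critical point, whose Hessian in the metric $\rho\,dx^2$ is positive definite on $\overline\Omega$, and such that $\Gamma\supset\{x\in\partial\Omega;\ \partial_\nu\psi(x)\ge0\}$.
\end{itemize}
For $\rho=1$ and $\Gamma$ as above, it holds with $\psi=|x-x_0|^2$.

\begin{theorem}\label{main2}
Assume that $\Omega_e=\R^n\setminus\overline\Omega$ is connected. Let $\rho>0$ and $a_0$ be smooth on $\R^n$, equal in $\Omega_e$ to $1$ and to a constant $a_\infty$ respectively, and let $(\rho,\partial\Omega)$ satisfy {\rm(G)}. Suppose that
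\begin{equation}\label{nh}
a_\infty\ne0\quad\text{or}\quad n\text{ is even}.
\end{equation}
Let $\varphi_0\in C_c^\infty(\R^n)$ have no zero on a compact set $K\subset\overline\Omega$. Consider the pairs $(a,\varphi)$ such that $a\in L^\infty(\R^n)$, $a=a_0$ outside $K$, and $\varphi-\varphi_0$ is an element of $H_0^1(\Omega)$ extended by zero.
\begin{itemize}
\item[(i)] If $p_{a,\varphi}=p_{a_0,\varphi_0}$ in $\omega\times(\tau_1,\infty)$ for some non empty open set $\omega\subset\Omega_e$ and some $\tau_1\ge0$, then $a=a_0$ and $\varphi=\varphi_0$.
\item[(ii)] For every $m>0$ there are $\tau,C>0$ such that, if $\|a\|_\infty\le m$,
\[
\|\varphi-\varphi_0\|_{H^1(\Omega)}+\|a-a_0\|_{L^2(\Omega)}
\le C\|p_{a,\varphi}-p_{a_0,\varphi_0}\|_{H^1(\partial\Omega\times(0,\tau))}.
\]
\end{itemize}
\end{theorem}

Condition \eqref{nh} says that the background equation does not obey the strong Huygens principle. In dimension three it holds as soon as the surrounding medium absorbs, however weakly.

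\medskip
Uniqueness from a single measurement goes back to Bukhgeim and Klibanov \cite{BK}. We refer to \cite{IY,Ya} for the potential, to \cite{BCIY} for the damping, and to \cite{BY} for a general account. Their method works on a time interval centered at the instant where the state is known. With one unknown coefficient, a suitable time derivative of the difference of two solutions has one vanishing initial condition, and reflection in $t$ supplies the negative times. With two unknown coefficients both initial conditions are non zero, and reflection fails. Liu and Triggiani \cite{LT1,LT2} recover $(q,a)$ from one solution by prescribing the state at the middle of the observation interval, so that the wave is also observed before that instant. Ammari, Choulli and Triki \cite{ACT} improved the logarithmic estimate of \cite{AC} to a H\"older estimate, still at zero damping.

For \eqref{pat} with known attenuation, see \cite{HN,Ho,Pa}. A numerical method for unknown attenuation is proposed in \cite{LNNP}, but we know of no published uniqueness theorem for the pair $(a,\varphi)$. More is known about the undamped problem with unknown speed and source. Its linearization is unstable \cite{SU}, and the results of \cite{CJLTZ,KU,Mo} rely on monotonicity, on a product structure or on a relation between the two unknowns. Theorem \ref{main2} needs no assumption of that kind.

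Our starting point is that the missing data at negative times need not be measured. Their Laplace transform is an analytic continuation of the Laplace transform of the data at positive times (Theorem \ref{cont}). Continuation of single measurements in time is also used in \cite{CJLTZ} for heat and Schr\"odinger equations, where it follows from the holomorphy of the evolution in a half-plane of times. Waves do not have that property. The other ingredients of our proof are classical: the combination of a Carleman estimate with a weighted energy identity comes from \cite{IY}, and the use of compactness and uniqueness in inverse source problems from \cite{Ya}.

The results have limitations. The constants $\tau$ and $C$ depend on $m$ and on the reference data, and they are not explicit. Our geometric condition is stronger than the exact observability assumed in \cite{AC}, our reference coefficients are smooth, and \eqref{est1} uses one more time derivative of the data. We do not know whether the uniqueness implied by Theorem \ref{main2}(ii) holds when $n$ is odd and $a_\infty=0$.

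\medskip
Section \ref{secframe} contains the continuation theorem and two lemmas. Theorem \ref{main1} is proved in Section \ref{secproof}. Section \ref{secspeed} deals with the wave speed, and Section \ref{secpat} with Theorem \ref{main2}. Two auxiliary proofs are given in the appendix.

\section{A general framework for the inverse source problem}\label{secframe}

In this section $M$ is either $\Omega$, with the Dirichlet condition, or $\R^n$. We consider two operators with real, time independent coefficients,
\[
P=\rho\partial_t^2+a\partial_t+q-\Delta,\qquad P_0=\rho_0\partial_t^2+a_0\partial_t+q_0-\Delta .
\]
Here $a,q\in L^\infty(M)$, the other coefficients are smooth on $\overline M$, and $\rho,\rho_0>0$ on $\overline M$. When $M=\R^n$, both operators equal $\partial_t^2+a_\infty\partial_t-\Delta$ for large $|x|$.

Put $\mathcal H=H_0^1(M)\times L^2(M)$. A function $w$ has \emph{finite energy} if its state $(w,\partial_tw)$ belongs to $C(\R;\mathcal H)$. We use two standard facts.
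\begin{itemize}
\item[(F1)] The equation $Pw=0$ defines a strongly continuous group $S(t)$ on $\mathcal H$, whose generator has domain $(H^2\cap H_0^1)\times H_0^1$. For $F\in L^1_{loc}(\R;L^2(M))$, the equation $Pw=F$ has one finite energy solution with a given initial state. On bounded time intervals its energy, and the $L^2$ norm of $\partial_\nu w$ if $M=\Omega$, are controlled by the data, uniformly for $a,q$ in bounded sets \cite{LLT}.
\item[(F2)] If $F\in H^1_{loc}(\R;L^2(M))$ and the initial state is $(0,g)$ with $g\in H_0^1(M)$, then $w\in C(\R;H^2(M))$, and $\partial_tw$ is the finite energy solution with source $\partial_tF$ and initial state $\big(g,\rho^{-1}(F(0)-ag)\big)$.
\end{itemize}

A solution of $P_0u=0$ is called \emph{regular} if all $\partial_t^ju$ have finite energy and, when $M=\R^n$, its initial state has compact support. Elliptic regularity then gives $\|\partial_t^ju(t)\|_{H^l(M)}\le C_{j,l}e^{C|t|}$ for all $j,l$. When $M=\Omega$, it follows that
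\begin{equation}\label{bd}
|\partial_t^ju(x,t)|\le C_je^{C|t|}d(x).
\end{equation}
We study the equation
\begin{equation}\label{src}
Pw=-f(x)u-b(x)\partial_tu\quad\text{in }M\times\R .
\end{equation}

\begin{theorem}\label{cont}
Let $u$ be a regular solution of $P_0u=0$, let $w$ be a finite energy solution of \eqref{src}, and let $\tau_1\in\R$.
\begin{itemize}
\item[(a)] Let $M=\Omega$ and $df,db\in L^2(\Omega)$. If $\partial_\nu w=0$ on $\Gamma\times(\tau_1,\infty)$, then $\partial_\nu w=0$ on $\Gamma\times\R$.
\item[(b)] Let $M=\R^n$ and assume \eqref{nh}. Let $f,b\in L^2(\R^n)$ and the initial state of $w$ have compact support. If $\omega\subset\R^n$ is open and $w=0$ in $\omega\times(\tau_1,\infty)$, then $w=0$ in $\omega\times\R$.
\end{itemize}
\end{theorem}

\begin{proof}
The hypotheses are preserved, up to a change of $\tau_1$, when $u$ and $w$ are translated or mollified in time. In case (b) this uses the finite speed of propagation. We may therefore assume that $\tau_1=0$ and that $w\in C^\infty(\R;H^2(M))$, with exponential bounds.

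For real $s$ with $|s|$ large and $y\in\{u,w\}$, put
\begin{equation}\label{lap}
\widehat y(s)=\int_0^\infty e^{-st}y(t)\,dt\quad(s>0),\qquad
\widehat y(s)=-\int_{-\infty}^0e^{-st}y(t)\,dt\quad(s<0).
\end{equation}
For both signs, $\widehat{\partial_ty}=s\widehat y-y(0)$. Let $P(s)$ and $P_0(s)$ be obtained by replacing $\partial_t$ by $s$. Then, \emph{for both signs of $s$},
\begin{equation}\label{sys}
P(s)\widehat w+(f+sb)\widehat u=h(s),\qquad P_0(s)\widehat u=h_0(s),
\end{equation}
where
\[
h(s)=\rho\,\partial_tw(0)+(\rho s+a)w(0)+bu(0),\qquad
h_0(s)=\rho_0\partial_tu(0)+(\rho_0s+a_0)u(0).
\]
The operators $P(s)$ and $P_0(s)$ are coercive for real $s$ with $|s|$ large. Fix an integer $l>n/2$.

\smallskip
(a) The entire families
\[
P(s):H^2\cap H_0^1\to L^2,\qquad P_0(s):H^{l+2}\cap H_0^1\to H^l
\]
are compact perturbations of the isomorphism $-\Delta$, and they are invertible for real $s$ with $|s|$ large. By the analytic Fredholm theorem, their inverses are meromorphic in $\C$. Since $|y|\le Cd\|y\|_{H^{l+2}}$ for $y\in H^{l+2}\cap H_0^1$, multiplication by $f+sb$ is bounded from this space into $L^2$. Hence
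\[
W(s)=P(s)^{-1}\big(h(s)-(f+sb)P_0(s)^{-1}h_0(s)\big)
\]
is meromorphic in $\C$ with values in $H^2(\Omega)$. By \eqref{sys}, it equals $\widehat w(s)$ for real $s$ with $|s|$ large. The function $\partial_\nu W(s)|_\Gamma$ vanishes for $s\gg0$, hence identically, hence for $s\ll0$. The injectivity of the Laplace transform gives (a).

\smallskip
(b) We may assume that $\omega$ is bounded. It is enough to prove that $\widehat w(s)=0$ in $\omega$ for $s\ll0$. With $\sigma(s)=s(s+a_\infty)$, $Y=(\widehat w,\widehat u)$ and $H=(h,h_0)$, the system \eqref{sys} reads
\[
(-\Delta+\sigma(s))Y+V(s)Y=H(s),
\]
where
\[
V(s)=\begin{pmatrix}\rho s^2+as+q-\sigma(s)&f+sb\\0&\rho_0s^2+a_0s+q_0-\sigma(s)\end{pmatrix}.
\]
Choose a compact set $L$ containing the supports of all $V(s)$ and $H(s)$, and an open ball $B\supset L\cup\omega$. Let $\mathcal X=L^2(B)\times H^l(B)$, and let $\mathcal X_L$ be the subspace of elements supported in $L$. Since $H^l(B)\subset L^\infty(B)$, the operator $V(s):\mathcal X\to\mathcal X_L$ is bounded. Both $V(s)$ and $H(s)\in\mathcal X_L$ are polynomials in $s$.

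For real $z$, let $G(z)=(-\Delta+e^z)^{-1}$. Its kernel is
\[
(2\pi)^{-n/2}(k/r)^{n/2-1}K_{n/2-1}(kr),\qquad k=e^{z/2},\quad r=|x-y|,
\]
where $K_{n/2-1}$ is the modified Bessel function. As a function of $x-y$, this is entire in $z$ with values in $L^1_{loc}(\R^n)$. Therefore $G(z):\mathcal X_L\to\mathcal X$ extends to an entire family of compact operators. Put
\[
A(s,z)=I+G(z)V(s).
\]

Let $s$ be real with $|s|$ large, and let $z=\ln\sigma(s)\in\R$. If $A(s,z)Z=0$, then $-G(z)V(s)Z$ extends $Z$ to an $H^2(\R^n)$ solution of \eqref{sys} with zero right-hand sides. By coercivity its second component vanishes, and then so does its first. Thus $A(s,z)$ is invertible, and
\begin{equation}\label{LS}
Y(s)|_B=A(s,z)^{-1}G(z)H(s).
\end{equation}

Consider the complex curve $\mathscr R=\{(s,z)\in\C^2;\ e^z=\sigma(s)\}$, which is a covering of $\C\setminus\{0,-a_\infty\}$. Let $\mathscr R_+$ be its connected component containing the real points with $s\gg0$. Let $\pi:\mathcal X\to L^2(\omega)$ be the restriction of the first component. By the analytic Fredholm theorem, $\pi A^{-1}GH$ is meromorphic on $\mathscr R_+$. By \eqref{LS} it vanishes at the real points with $s\gg0$. Consequently,
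\begin{equation}\label{van}
\pi A(s,z)^{-1}G(z)H(s)=0\quad\text{if $(s,z)\in\mathscr R_+$ and $A(s,z)$ is invertible.}
\end{equation}

Suppose first that $a_\infty\neq0$. Then $0$ is a simple zero of $\sigma$, and a small loop around it changes $z$ by $2\pi i$. Hence $\mathscr R_+=\mathscr R$, which contains the real points with $s\ll0$. The conclusion follows from \eqref{LS} and \eqref{van}.

Suppose now that $a_\infty=0$ and that $n$ is even. Fix $s\ll0$ and $z=\ln s^2\in\R$. The points $(s,z+2\pi ij)$ with $j$ an odd integer belong to $\mathscr R_+$. Since $n/2-1$ is an integer, the continuation formula \cite[(10.34.5)]{DLMF} gives
\[
G(z+2\pi ij)=G(z)+jE,\quad j\in\mathbb Z,
\]
where the kernel of $E$ is a constant multiple of the smooth function $(k/r)^{n/2-1}I_{n/2-1}(kr)$. The operator $N=A(s,z)^{-1}EV(s)$ is therefore of trace class on $\mathcal X$. Let $\varkappa_i$ be its singular values, and let $D(\mu)=\det(I+\mu N)$. The functions $D(\mu)$ and $D(\mu)(I+\mu N)^{-1}$ are entire, and their norms are at most $\prod_i(1+|\mu|\varkappa_i)$; see \cite[Chapter V, Theorem 5.1]{GK}. As $\sum_i\varkappa_i<\infty$, this product is $O(e^{\epsilon|\mu|})$ for every $\epsilon>0$. For $\theta\in L^2(\omega)$, the function
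\[
\Phi(\mu)=D(\mu)^2\Big(\pi(I+\mu N)^{-1}A(s,z)^{-1}\big(G(z)+\mu E\big)H(s),\,\theta\Big)_{L^2(\omega)}
\]
is thus entire of exponential type zero. It vanishes at each odd integer $j$: this is clear if $D(j)=0$, and it follows from \eqref{van} otherwise. By Jensen's formula, $\Phi\equiv0$. Since $\Phi(0)=(\widehat w(s),\theta)_{L^2(\omega)}$ by \eqref{LS}, the proof is complete.
\end{proof}

\begin{remark}
Condition \eqref{nh} is necessary in (b). If $n$ is odd, every solution of $\partial_t^2w-\Delta w=0$ with compactly supported initial state vanishes on a given bounded set for large $t$.
\end{remark}

The next lemma is the form of the Bukhgeim--Klibanov argument that we need. It is proved in Appendix \ref{app}.

\begin{lemma}\label{two}
Let $M=\Omega$ and let $(\rho,\Gamma)$ satisfy {\rm(G)}. There is $T>0$ with the following property. For each $m>0$ there is $C>0$ such that, if $\|a\|_\infty,\|q\|_\infty\le m$, and if $v$ has finite energy, has initial state $X=(X_0,X_1)$ and satisfies
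\begin{equation}\label{ineq}
|Pv(x,t)|\le m\big(|X_0(x)|+|X_1(x)|\big)\quad\text{a.e. in }\Omega\times(-T,T),
\end{equation}
then $\|X\|_{\mathcal H}\le C\|\partial_\nu v\|_{L^2(\Gamma\times(-T,T))}$.
\end{lemma}

By translation in time and (F1), the lemma contains the usual observability inequality. If $J$ is a bounded interval of length at least $2T$, and $Pz=0$ with initial state $X$, then
\begin{equation}\label{obs}
\|X\|_{\mathcal H}\le C(m,J)\|\partial_\nu z\|_{L^2(\Gamma\times J)} .
\end{equation}

\begin{remark}
Lemma \ref{two} is false with $(0,\infty)$ in place of $(-T,T)$, which is why Theorem \ref{cont} is needed. Let $n=3$, $\Omega=\{|x|<2\}$ and $P=\partial_t^2-\Delta$. Let $\zeta(r)=e^{-1/r}$ for $r>0$ and $\zeta(r)=0$ otherwise. Let $\chi$ be smooth, equal to $1$ for $t\le1/8$ and to $0$ for $t\ge1/4$. Take $v=\chi(t)\zeta(1-|x|-t)/|x|$ for $|x|\ge1/2$. Extend it smoothly to $|x|\le1/2$, so that it is positive there at $t=0$ and zero for $t\ge1/4$. For $t\ge0$, the function $Pv$ is bounded and supported in $\{|x|\le7/8\}$, where $v(\cdot,0)$ has a positive lower bound. So \eqref{ineq} holds for all $t>0$, while $v$ vanishes near $\partial\Omega$.
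\end{remark}

\begin{lemma}\label{weak}
Let $\rho$ be fixed, and let $P_k$ have coefficients $a_k,q_k$ converging weakly-$*$ in $L^\infty(M)$ to $a,q$. Let $g_k\rightharpoonup g$ in $H_0^1(M)$ and $F_k\rightharpoonup F$ in $H^1((0,\tau);L^2(M))$. Let $y_k$ and $y$ solve $P_ky_k=F_k$ and $Py=F$, with initial states $(0,g_k)$ and $(0,g)$. Then, on $\Sigma=\partial\Omega\times(0,\tau)$,
\[
y_k|_\Sigma\to y|_\Sigma\ \text{ in }H^1(\Sigma),\qquad \partial_\nu y_k\to\partial_\nu y\ \text{ in }L^2(\Sigma).
\]
\end{lemma}

\begin{proof}
By (F1), (F2) and elliptic regularity, $(y_k)$ is bounded in $H^2(M\times(0,\tau))$. A weakly convergent subsequence converges strongly in $H^1$ on bounded sets. We can therefore pass to the limit in $a_k\partial_ty_k$, in $q_ky_k$ and in the initial conditions, and the limit is $y$. Hence $y_k\rightharpoonup y$ in $H^2$. We conclude by applying the compact trace map $H^1(\Omega\times(0,\tau))\to L^2(\Sigma)$ to $y_k$ and to its first derivatives.
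\end{proof}

\section{Proof of Theorem \ref{main1}}\label{secproof}

We first treat the linear problem \eqref{src}. Write
\[
[f,b]=\|df\|_{L^2(\Omega)}+\|db\|_{L^2(\Omega)}.
\]

\begin{theorem}\label{lin}
Let $M=\Omega$ and let $(\rho,\Gamma)$ satisfy {\rm(G)}. Let $u$ be a regular solution of $P_0u=0$ such that, for some $c>0$,
\begin{equation}\label{det}
|(\partial_tu)^2-u\,\partial_t^2u|\ge c\,d^2\quad\text{in }\Omega\times\{0\}.
\end{equation}
Given $m>0$ and $\tau_1\ge0$, there are $\tau>\tau_1$ and $C>0$ with the following property. If $\|a\|_\infty,\|q\|_\infty\le m$ and $[f,b]<\infty$, then the solution $w$ of \eqref{src} with zero initial state satisfies
\[
[f,b]\le C\|\partial_\nu w\|_{H^2((\tau_1,\tau);L^2(\Gamma))}.
\]
\end{theorem}

\begin{proof}
Put $F=-fu-b\partial_tu$. By \eqref{bd}, $F\in C^\infty(\R;L^2(\Omega))$. Define $X=(X_0,X_1)$ by
\[
X_0=\rho^{-1}F(0),\qquad X_1=\rho^{-1}\big(\partial_tF(0)-aX_0\big).
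\]
At $t=0$ we then have
\[
\begin{pmatrix}u&\partial_tu\\ \partial_tu&\partial_t^2u\end{pmatrix}
\begin{pmatrix}f\\ b\end{pmatrix}
=-\begin{pmatrix}\rho X_0\\ \rho X_1+aX_0\end{pmatrix}.
\]
Cramer's rule, \eqref{bd} and \eqref{det} give
\begin{equation}\label{cramer}
d\,(|f|+|b|)\le C(|X_0|+|X_1|)\quad\text{a.e. in }\Omega .
\end{equation}
Let $T$ be as in Lemma \ref{two}, and put $J=(\tau_1,\tau_1+2T+1)$.

\smallskip
\emph{Step 1: if $\partial_\nu w\in H^2(J;L^2(\Gamma))$, then $X\in\mathcal H$.} By (F2), $\partial_tw$ is the finite energy solution with source $\partial_tF$ and initial state $Z=(0,X_0)$. Write $\partial_tw=z_1+y_1$, where $Pz_1=0$ with initial state $Z$, and $Py_1=\partial_tF$ with zero initial state. By (F2) and (F1), $\partial_\nu y_1\in H^1(J;L^2(\Gamma))$. Hence $\partial_\nu z_1$ belongs to the same space. Apply \eqref{obs}, on an interval compactly contained in $J$, to the difference quotients of $z_1$ in time. We find that $\epsilon^{-1}(S(\epsilon)Z-Z)$ stays bounded in $\mathcal H$ as $\epsilon\to0$. Since $\mathcal H$ is a Hilbert space, $Z$ lies in the domain of the generator. This means that $X_0\in H_0^1(\Omega)$.

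In that case a second use of (F2) shows that $v=\partial_t^2w$ has finite energy, has initial state $X$, and solves $Pv=\partial_t^2F$.

\smallskip
\emph{Step 2: if $\partial_\nu w=0$ on $\Gamma\times(\tau_1,\infty)$, then $f=b=0$.} Step 1 applies. By Theorem \ref{cont}(a), $\partial_\nu w$ vanishes on $\Gamma\times\R$, and hence so does $\partial_\nu v$. By \eqref{bd} and \eqref{cramer},
\[
|Pv|=|\partial_t^2F|\le C(|X_0|+|X_1|)\quad\text{in }\Omega\times(-T,T).
\]
Lemma \ref{two} gives $X=0$, and \eqref{cramer} gives $f=b=0$.

\smallskip
\emph{Step 3: an estimate with a remainder.} Let $y$ solve $Py=\partial_t^2F$ with zero initial state. If $\partial_\nu w\in H^2(J;L^2(\Gamma))$, then $v-y$ solves the homogeneous equation with initial state $X$. By \eqref{cramer} and \eqref{obs},
\begin{equation}\label{rem}
[f,b]\le C\|\partial_\nu w\|_{H^2(J;L^2(\Gamma))}+C\|\partial_\nu y\|_{L^2(\Gamma\times J)},
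\end{equation}
where $C$ depends on $a$ and $q$ only through $m$.

\smallskip
\emph{Step 4: conclusion.} Suppose that the theorem is false. For each large integer $k$ there are then $a_k,q_k,f_k,b_k$ with $\|a_k\|_\infty,\|q_k\|_\infty\le m$ such that, with obvious notation,
\begin{equation}\label{contra}
[f_k,b_k]=1,\qquad \|\partial_\nu w_k\|_{H^2((\tau_1,k);L^2(\Gamma))}\le 1/k .
\end{equation}
Along a subsequence, $(a_k,q_k)\to(a,q)$ weakly-$*$ in $L^\infty$, and $(df_k,db_k)\rightharpoonup(df,db)$ in $L^2$. Let $F$, $w$ and $y$ correspond to these limits. By \eqref{bd}, $F_k\rightharpoonup F$ in $H^3((0,\tau);L^2(\Omega))$ for every $\tau$. Lemma \ref{weak} and \eqref{contra} show that $\partial_\nu w=0$ on $\Gamma\times(\tau_1,\infty)$. By Step 2, $f=b=0$, so that $y=0$. Lemma \ref{weak}, applied to the sources $\partial_t^2F_k$, now gives $\partial_\nu y_k\to0$ in $L^2(\Gamma\times J)$. By \eqref{rem}, $[f_k,b_k]\to0$, which contradicts \eqref{contra}.
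\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $\rho=\rho_0=1$ and extend the solutions of \eqref{ibvp} to $t\in\R$. Since all $u_j$ are smooth and vanish on $\partial\Omega$, the solution $u=u_{q_0,a_0}$ is regular and $\partial_t^ju(0)=u_j$. Condition \eqref{det} is then \eqref{adm}. The difference $w=u_{q,a}-u$ has zero initial state and solves \eqref{src} with $f=q-q_0$ and $b=a-a_0$. Theorem \ref{lin} gives \eqref{est1}.
\end{proof}

\section{Determining the wave speed and the damping coefficient}\label{secspeed}

Theorem \ref{lin} does not require $P$ and $P_0$ to have the same principal part. This has the following consequence.

\begin{theorem}\label{speed}
Let $M=\Omega$, and let $u$ be a regular solution of $P_0u=0$ such that, for some $c>0$,
\begin{equation}\label{det2}
|(\partial_t^2u)^2-\partial_tu\,\partial_t^3u|\ge c\,d^2\quad\text{in }\Omega\times\{0\}.
\end{equation}
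Let $(\rho,\Gamma)$ satisfy {\rm(G)}, let $a\in L^\infty(\Omega)$ and let $q=q_0$. Let $\widetilde u$ solve $P\widetilde u=0$ with the same initial state as $u$. If $\partial_\nu\widetilde u=\partial_\nu u$ on $\Gamma\times(\tau_1,\infty)$ for some $\tau_1\ge0$, then $\rho=\rho_0$ and $a=a_0$.
\end{theorem}

\begin{proof}
We have $P(\widetilde u-u)=-(a-a_0)\partial_tu-(\rho-\rho_0)\partial_t^2u$. Apply Theorem \ref{lin} to the regular solution $\partial_tu$, with $f=a-a_0$ and $b=\rho-\rho_0$.
\end{proof}

\begin{remark}
The three coefficients cannot be determined together. Let $P_0=\partial_t^2+\gamma\partial_t-\Delta$ with $\gamma$ constant, let $U=(0,\phi_1)$, and let $\lambda_1$ be the eigenvalue of $\phi_1$. Then $u=\chi(t)\phi_1$ with $\chi''+\gamma\chi'+\lambda_1\chi=0$, and both \eqref{det} and \eqref{det2} hold. Yet, for every $\rho$, this same function solves $Pu=0$ with $a=\gamma\rho$ and $q=\lambda_1(\rho-1)$.
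\end{remark}

\section{An application to photoacoustic tomography}\label{secpat}

\begin{proof}[Proof of Theorem \ref{main2}]
Here $M=\R^n$, $\rho_0=\rho$, $q=q_0=0$ and $\Gamma=\partial\Omega$. The function $u=p_{a_0,\varphi_0}$ is a regular solution of $P_0u=0$. Let $a\in L^\infty(\R^n)$ equal $a_0$ outside $K$. For arbitrary $g\in H_0^1(\Omega)$ and $b\in L^2(K)$, extended by zero, let $w$ solve
\begin{equation}\label{w}
Pw=-bu,\qquad w(0)=0,\quad\partial_tw(0)=g .
\end{equation}
By (F2), $w\in C(\R;H^2(\R^n))$, and $v=\partial_tw$ is the finite energy solution of $Pv=-b\,\partial_tu$ with initial state
\[
X=\big(g,\,-\rho^{-1}(ag+b\varphi_0)\big).
\]
For $g=\varphi-\varphi_0$ and $b=a-a_0$ we have $ag+b\varphi_0=a\varphi-a_0\varphi_0$, and hence $v=p_{a,\varphi}-p_{a_0,\varphi_0}$. It is therefore enough to prove (i) and (ii) for the linear map $(g,b)\mapsto v$, uniformly in $a$. Since $\varphi_0$ has no zero on $K$,
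\begin{equation}\label{cramer2}
|g|+|b|\le C(|X_0|+|X_1|)\quad\text{a.e. in }\Omega.
\end{equation}

(i) Assume that $v=0$ in $\omega\times(\tau_1,\infty)$. By Theorem \ref{cont}(b), $v=0$ in $\omega\times\R$. The source and the initial state of $v$ vanish in $\Omega_e$. The transforms \eqref{lap} of $v$ therefore solve $(-\Delta+\sigma(s))\widehat v=0$ in $\Omega_e$. They are analytic in this connected set and vanish in $\omega$, so they vanish in $\Omega_e$. It follows that $v=w=0$ in $\Omega_e\times\R$.

As $w\in C(\R;H^2(\R^n))$, both $w$ and $\partial_\nu w$ vanish on $\partial\Omega\times\R$. Thus $v|_\Omega$ has finite energy for the Dirichlet problem in $\Omega$, and $\partial_\nu v=0$. By \eqref{cramer2}, it satisfies \eqref{ineq} for some $m$. Lemma \ref{two} gives $X=0$, whence $g=b=0$.

\smallskip
(ii) Let $\Sigma=\partial\Omega\times(0,2T)$, and let $z$ solve $Pz=0$ in $\R^n\times\R$ with initial state $X$. We claim that
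\begin{equation}\label{obs2}
\|X\|_{\mathcal H}\le C\|z\|_{H^1(\Sigma)},
\end{equation}
uniformly for $\|a\|_\infty\le m$. We use the following result of \cite[Theorem 2.1 and Section 4]{LLT}. In a smooth bounded domain, the wave with zero initial state and Dirichlet data $\eta\in H^1$, $\eta(0)=0$, belongs to $C(H^1)\cap C^1(L^2)$. Its norm in that space, and the $L^2$ norm of its normal derivative, are at most $C\|\eta\|_{H^1}$. Bounded lower order terms may be added, by (F1).

We may assume that $\eta=z|_\Sigma\in H^1(\Sigma)$. Then $\eta(0)=0$, because $g\in H_0^1(\Omega)$. Apply the quoted result in $B\setminus\overline\Omega$, where $B$ is a ball whose boundary is not reached by $z$ before time $2T$. We get $\|\partial_\nu z\|_{L^2(\Sigma)}\le C\|\eta\|_{H^1(\Sigma)}$. The normal derivatives of $z$ from the two sides of $\partial\Omega$ agree, since the time mollifications of $z$ take values in $H^2(\R^n)$. Next, let $z^\eta$ solve $Pz^\eta=0$ in $\Omega$, with zero initial state and Dirichlet data $\eta$. Then also $\|\partial_\nu z^\eta\|_{L^2(\Sigma)}\le C\|\eta\|_{H^1(\Sigma)}$. Inequality \eqref{obs}, applied to $z-z^\eta$ in $\Omega$, proves \eqref{obs2}.

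Now $v=z+y$, where $Py=-b\,\partial_tu$ with zero initial state. By \eqref{cramer2}, \eqref{obs2} and the equality $X_0=g$,
\begin{equation}\label{rem2}
\|g\|_{H^1}+\|b\|_{L^2}\le C\|v\|_{H^1(\Sigma)}+C\|y\|_{H^1(\Sigma)} .
\end{equation}
If the estimate in (ii) failed for all $\tau$ and $C$, there would be $a_k,g_k,b_k$ as above with $\|a_k\|_\infty\le m$ and
\[
\|g_k\|_{H^1}+\|b_k\|_{L^2}=1,\qquad\|v_k\|_{H^1(\partial\Omega\times(0,k))}\le1/k .
\]
Along a subsequence, $a_k\to a$ weakly-$*$, $g_k\rightharpoonup g$ in $H_0^1(\Omega)$ and $b_k\rightharpoonup b$ in $L^2(K)$. We still have $a=a_0$ outside $K$. Since $w_k(t)=\int_0^tv_k$, Lemma \ref{weak} shows that the solution $w$ of \eqref{w} for these limits vanishes on $\partial\Omega\times(0,\infty)$. By uniqueness for the exterior Dirichlet problem, $w=0$ in $\Omega_e\times(0,\infty)$. Part (i) gives $g=b=0$. By Lemma \ref{weak} again, $y_k\to0$ in $H^1(\Sigma)$. This contradicts \eqref{rem2}.
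\end{proof}

\appendix
\section{}\label{app}

\begin{proof}[Proof of Lemma \ref{two}]
Choose $\beta>0$ small, and then $T>1$ such that $\beta(T-1)^2>\max\psi-\min\psi$. Put $Q=\Omega\times(-T,T)$ and $\phi=e^{\lambda(\psi-\beta t^2)}$. Under (G), for a fixed large $\lambda$ and all large $\kappa$, the following Carleman estimate holds:
\begin{equation}\label{carl}
\kappa\int_Qe^{2\kappa\phi}\big(|\nabla_{x,t}y|^2+\kappa^2y^2\big)
\le C\int_Qe^{2\kappa\phi}|Py|^2+C\kappa\int_{\Gamma\times(-T,T)}e^{2\kappa\phi}|\partial_\nu y|^2,
\end{equation}
for all $y\in H^2(Q)$ vanishing on $\partial\Omega\times(-T,T)$ and near $t=\pm T$. See \cite[Chapter 4]{BY} for the wave operator of the metric $\rho\,dx^2$, or \cite{BBE} when $\rho=1$. That operator differs from $\rho^{-1}P$ by lower order terms with bounded coefficients. They are absorbed for large $\kappa$, uniformly for $\|a\|_\infty,\|q\|_\infty\le m$.

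For such $y$, put $\mathcal E(t)=\int_\Omega e^{2\kappa\phi}e(y)\,dx$, where $e(y)=\rho(\partial_ty)^2+|\nabla y|^2+y^2$. An integration by parts gives
\[
\mathcal E'=\int_\Omega e^{2\kappa\phi}\Big(2\kappa\,\partial_t\phi\,e(y)+2\partial_ty\,(\rho\partial_t^2y-\Delta y+y)-4\kappa\,\partial_ty\,\nabla\phi\cdot\nabla y\Big)dx .
\]
We integrate over $(-T,0)$ and use \eqref{carl} to obtain
\begin{equation}\label{en}
\mathcal E(0)\le C\int_Qe^{2\kappa\phi}|Py|^2+C_\kappa\|\partial_\nu y\|^2_{L^2(\Gamma\times(-T,T))},
\end{equation}
with $C$ independent of $\kappa$. By mollification in time and elliptic regularity, \eqref{en} extends to finite energy functions $y$ which vanish near $t=\pm T$ and satisfy $Py\in L^2(Q)$.

Take $y=\chi(t)v$, where $\chi\in C_c^\infty(-T,T)$ equals $1$ for $|t|\le T-1$. Then $Py=\chi Pv+[P,\chi]v$. Since $\phi(x,t)\le\phi(x,0)-ct^2$ in $Q$, assumption \eqref{ineq} yields
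\[
\int_Qe^{2\kappa\phi}|\chi Pv|^2\le C\kappa^{-1/2}\mathcal E(0).
\]
By the choice of $T$, the maximum $\mu_1$ of $\phi$ for $T-1\le|t|\le T$ is smaller than $\mu_0=\min\phi(\cdot,0)$. By (F1) and \eqref{ineq}, the state of $v$ is bounded in $\mathcal H$ by $C\|X\|_{\mathcal H}$ on $(-T,T)$. Moreover, $\mathcal E(0)\ge ce^{2\kappa\mu_0}\|X\|^2_{\mathcal H}$. Therefore
\[
\int_Qe^{2\kappa\phi}|[P,\chi]v|^2\le Ce^{2\kappa\mu_1}\|X\|_{\mathcal H}^2\le Ce^{-2\kappa(\mu_0-\mu_1)}\mathcal E(0).
\]
For $\kappa$ large, both terms are absorbed by the left-hand side of \eqref{en}. Fixing such a $\kappa$ proves the lemma.
\end{proof}

\begin{lemma}\label{lemA}
Every real pair $(q_0,a_0)\in C^\infty(\overline\Omega)^2$ has an admissible state.
\end{lemma}

\begin{proof}
By induction on $k\ge1$, the function $u_{2k}-\Delta^ku_0$ involves at most $2k-2$ derivatives of $u_0$ and $u_1$. Likewise, $u_{2k+1}-\Delta^ku_1$ involves at most $2k$ derivatives of $u_0$ and $2k-2$ derivatives of $u_1$. In boundary normal coordinates, the conditions $u_j|_{\partial\Omega}=0$ therefore determine successively the normal derivatives of even order of $u_0$ and $u_1$, and leave those of odd order free.

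Choose $\partial_\nu u_0=0$ and $\partial_\nu u_1=-1$, which forces $\partial_\nu^2u_0=0$, and choose the other free derivatives to be zero. Borel's lemma provides smooth real functions with these Taylor series. After a change away from $\partial\Omega$, we have $u_1\ge cd$ in $\Omega$.

Now replace $u_0$ by $\chi(d/\epsilon)u_0$, where $\chi\in C_c^\infty(-1,1)$ equals $1$ near $0$. The Taylor series are unchanged, the new $u_0$ is supported in $\{d\le\epsilon\}$, and $|u_0|\le Cd^3$, $|u_2|\le Cd$ uniformly in $\epsilon$. Thus $|u_0u_2|\le C\epsilon^2d^2$, and \eqref{adm} holds for small $\epsilon$.
\end{proof}

\end{document}
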